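\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\LL}{{\cal L}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{\bf The baryogenesis window in the MSSM\\ with arbitrary soft terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exclusion of electroweak baryogenesis in the MSSM rests on the premise that a strong phase transition needs a light stop. This has been checked numerically in small slices of parameter space. Outside them, large trilinear couplings can cancel the thermal Higgs quartic coupling even if all squarks are heavy. We derive a bound on the effect of sfermion mixing that is independent of the size of these couplings, and apply it to the resummed one-loop potential with all sfermions, charginos and neutralinos. For $m_h=125$ GeV, large $m_A$, and charged sleptons and charginos above 80 GeV, a transition with $T_c\le v_c\le246$ GeV requires a squark with $m_{\tilde q}^2<m_t^2+3v_c^2$, and thus lighter than 457 GeV. The result is analytic and holds for any $\tan\beta\geq1$, soft masses, trilinear matrices, flavour mixing and phases. It uses neither vacuum stability nor Higgs rates. With the leading two-loop gauge correction included, it holds for $v_c/T_c\ge1.1$.
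\end{abstract}

\section{Introduction}

A baryon asymmetry created at the electroweak phase transition survives only if sphalerons are suppressed in the broken phase. The usual form of this condition is
\be
\label{strong}
\frac{v_c}{T_c}\ge1 ,
\ee
where $T_c$ is the temperature at which the symmetric and broken minima are degenerate, and $v_c$ is the Higgs vacuum expectation value (vev) in the latter. The Standard Model (SM) does not satisfy (\ref{strong}). The Minimal Supersymmetric Standard Model (MSSM) can do so if a stop is light \cite{beqz,cqw,esp}.

De Carlos and Espinosa \cite{dce} mapped this window with the two-loop resummed potential of a model with unmixed third-generation squarks. They found $2\lesssim\tan\beta\lesssim4$, $m_A\gtrsim120$ GeV, $m_h\lesssim85$ GeV and a stop with a mass near that of the top. The window was later extended to very heavy left-handed stops, with the result $m_h\lesssim127$ GeV and $m_{\tilde t}\lesssim120$ GeV \cite{cnqw}. A lattice study at $m_h\simeq126$ GeV indicated that the stop could be as heavy as 155 GeV \cite{lnr}. Such stops are in conflict with the measured Higgs rates \cite{cmp,cjm}; possible loopholes were examined in \cite{lps}. Katz et al.\ \cite{kprw} scanned both stop masses and the stop mixing angle at one loop, with large $m_A$ and all other superpartners left out. They found $m_{\tilde t_1}\lesssim110$ GeV and excluded that whole space.

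These results dispose of the light-stop scenario. To conclude that the MSSM has no window, one must also know that no other part of the spectrum can do the work of the stop. This is not obvious. Huang, Shu and Zhang \cite{hsz} showed that a scalar whose mass \emph{decreases} with the Higgs field, such as a strongly mixed sbottom, also strengthens the transition. In their model it raises the allowed stop mass to about 140 GeV, although they found its MSSM realization obstructed by vacuum stability. The general MSSM has up to 21 complex fields of this kind, and their couplings to the Higgs are free parameters. Early numerical work included all sfermions, but with restricted soft terms \cite{falo}. We know of no bound on the transition that covers the general case, which has too many parameters to scan.

The purpose of this paper is to derive such a bound. For large $m_A$, $m_h=125$ GeV, and charged sleptons and charginos above 80 GeV, we show that the resummed one-loop potential can satisfy (\ref{strong}) with $v_c\le v=246$ GeV only if the lightest squark obeys
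\be
\label{main}
m_{\tilde q}^2<m_t^2+3v_c^2\le(457\ {\rm GeV})^2 .
\ee
Here $m_t=165$ GeV is the running top mass. Nothing else is assumed about the soft terms. Inside the stop-only slices the numerical limits quoted above are tighter than (\ref{main}). What is new is that (\ref{main}) holds for all soft terms, and still lies below the direct LHC limits on stops in the standard decay channels \cite{atlas,cms}.

In section 2 we obtain a necessary condition for a first-order transition that is linear in the potential. Section 3 describes the parameter space. In section 4 we write the one-loop potential in terms of the zeros of the mass determinants and bound the effect of arbitrary mixing. Two-loop corrections are discussed in section 5, the results in section 6 and the conclusions in section 7. Appendix A lists the mass matrices, appendix B proves the properties of the zeros, appendix C collects thermal integrals, and appendix D evaluates each sector.

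\section{A Condition for a First-Order Transition}

We regard the potential as a function of $s=\varphi^2$ and use primes for derivatives with respect to $s$. The effective quartic coupling is
\be
\Lambda(s)=2V''(s).
\ee
At $T_c$ the minimum of $V$ over $0\le\varphi\le v$ is attained both at the origin and at a local minimum $s_c=v_c^2$. Hence $V(s_c)=V(0)$, $V'(s_c)=0$ and $\Lambda(s_c)\ge0$. With $u=s/s_c$, integration by parts gives
\be
\label{avg}
\langle\Lambda\rangle\equiv\int_0^1 2u\,\Lambda\,du=\frac{4}{s_c^2}\left[s_cV'(s_c)-V(s_c)+V(0)\right]=0 .
\ee
This average is the quantity normally used to estimate $v_c/T_c$, as in \cite{hsz}. We also keep the information in $\Lambda(s_c)\ge0$. For any $0<\eps<1$, a first-order transition requires
\be
\label{cond}
\LL\equiv\langle\Lambda\rangle-(1-\eps)\Lambda(s_c)=\eps\Lambda(s_c)-\int_0^{s_c}u^2\Lambda'(s)\,ds\ \le\ 0 .
\ee

The functional $\LL$ is linear in $V$, so each sector can be treated separately. It also vanishes on any term linear in $s$, so the thermal Higgs mass drops out. For small $\eps$, a negative contribution to $\Lambda$ does not help to satisfy (\ref{cond}) if it becomes rapidly more negative as $s$ grows. Sfermion mixing turns out to be of this kind. We will show that $\LL>0$ for $\eps=1/7$ whenever (\ref{main}) fails.

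We use the abbreviations
\be
\tau=\frac{T_c}{v_c}\le1,\qquad \nu=\frac{v^2}{v_c^2}\ge1,\qquad \theta=\frac{v^2}{T_c^2}=\frac{\nu}{\tau^2}.
\ee

\section{Parameter Space}

\noindent\emph{1) Large $m_A$.}

\vspace{.2cm}

This is the case for which we prove (\ref{main}). It is the most favourable one for a strong transition in \cite{beqz,dce}, and the one indicated by the SM-like couplings of the Higgs boson. There is a single light doublet, with background $\varphi$. We take $\tan\beta\ge1$ and
\be
\label{inputs}
\lambda=\frac{m_h^2}{2v^2}=0.1291,\qquad y_t=0.45,\qquad y_W=0.10682,\qquad y_Z=0.13744,
\ee
where $y_i=m_i^2/v^2$. As in \cite{kprw}, $m_h$ is an input. Requiring the superpartner loops to generate it can only shrink the parameter space.

\vspace{.2cm}
$\bullet$ \emph{General soft terms}

Every squared mass matrix has the form
\be
\label{pencil}
M^2(\varphi)=M_0^2+\varphi A+\varphi^2Y
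\ee
with Hermitian coefficients. The matrices $M_0^2$ and $Y$ are block diagonal and $A$ is block off-diagonal. The blocks are left and right for sfermions, and gaugino and higgsino for fermions. Therefore $M^2(-\varphi)$ is unitarily equivalent to $M^2(\varphi)$. Supersymmetry fixes $Y$ (appendix A), while $M_0^2$ and $A$ contain the soft terms and the higgsino mass.

Suppose that the physical masses in a sector are at least $m$, and that $Y\le y$ with $y\ge0$. For $|\varphi|\le v$ the matrix $M_0^2+\varphi A+v^2Y$ is a convex combination of $M^2(v)$ and $M^2(-v)$. It follows that
\be
\label{lower}
M^2(\varphi)\ge\mu(s)\equiv\mu_0+ys,\qquad \mu_0=m^2-yv^2 ,
\ee
whatever $A$ is.

We assume that charged sleptons and charginos are heavier than 80 GeV and that sneutrinos have positive squared masses. Neutralinos are unconstrained. To prove (\ref{main}) we suppose that $m_{\tilde q}^2\ge m_t^2+3v_c^2$, so that all squarks obey (\ref{lower}) with
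\be
\label{hyp}
\mu(s)=3v_c^2+y_ts .
\ee

\vspace{.2cm}
$\bullet$ \emph{Large mixing}

An example shows why the mixing cannot be neglected. Take a heavy left-handed sfermion of mass $m_L$ and an off-diagonal entry $a\varphi$. Neglecting $Y$, the light eigenvalue is $m^2+\alpha(v^2-s)$, with $\alpha=|a|^2/m_L^2$. Each such complex field shifts $\Lambda(v^2)$ at finite temperature by
\be
\label{example}
-\frac{\alpha^2}{2\pi^2}\sum_{n\ge1}K_0(nm/T).
\ee
For five squark flavours with $\alpha=1$, $T=v$ and $m=2v=492$ GeV, the total is $-0.096$. The top loop adds about $-0.03$, and the two together cancel $\lambda$. Heavy squarks alone therefore do not guarantee a positive thermal quartic coupling. Couplings this large may well destabilize the vacuum, but we will not need to decide when they do.

\vspace{.3cm}
\noindent\emph{2) Finite $m_A$.}

\vspace{.2cm}

We do not treat this case for general soft terms. We can, however, find the sign of the leading correction in a common approximation. It keeps only the radiative correction to $|H_2|^4$ and the top contribution to the thermal mass of $H_2$, the doublet that couples to the top.

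The heavy scalar $H$ then has the tadpole $\varphi\,[\kappa(s-v^2)+\Pi_{12}]H$, where
\be
\kappa=\left(\lambda-\tfrac12y_Z\cos2\beta\right)\cot\beta\ge\lambda\cot\beta,\qquad \Pi_{12}=\tfrac12y_tT^2\cot\beta .
\ee
Eliminating $H$ gives $\delta V=-s[\kappa(s-v^2)+\Pi_{12}]^2/(2m_A^2)$. At fixed $m_h$ this means $\delta\Lambda=[6\kappa^2(v^2-s)-4\kappa\Pi_{12}]/m_A^2$, so that
\be
\delta\LL\ge\frac{2\kappa}{m_A^2}\left(\kappa v_c^2-2\eps\Pi_{12}\right)>0
\ee
for $\eps=1/7$ and $\tau\le1$. To this order, lowering $m_A$ makes (\ref{cond}) harder to satisfy, in agreement with the numerical trend of \cite{dce}.

\section{One-loop resummed potential}

The potential is
\be
\label{pot}
V=-\frac12m_0^2s+\frac14\lambda_0s^2+\sum_j\frac{n_j}{2}\,T\sum_n\int\frac{d^3p}{(2\pi)^3}\,F_j(s,p^2+\omega_n^2),
\ee
\be
F_j(s,z)=\log\det\left[M_j^2(\varphi)+z\right].
\ee
The sum runs over $W$, $Z$, the top, all sfermions, the charginos and the neutralinos. The multiplicities $n_j$ are negative for fermions. We make no high-temperature expansion.

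The static longitudinal gauge modes carry Debye masses as in \cite{ae,dce}, and we allow any values at or above the SM ones. Higgs and Goldstone loops are omitted. In a strong radiative transition their static modes enter at next-to-next-to-leading order \cite{egl}. The constants $m_0^2$ and $\lambda_0$ are fixed at $T=0$ by $V'(v^2)=0$ and $\Lambda(v^2)=\lambda$, as in \cite{ah}.

Using $z=p^2+\omega_n^2$ as the integration variable, we have
\be
\label{spec}
\Lambda(s)=\lambda+\sum_j\frac{n_j}{16\pi^2}\int_0^\infty dz\left[\rho_\pm(z)F_j''(s,z)-zF_j''(v^2,z)\right],
\ee
\be
\rho_\pm(z)=4T\sum_{\omega_n^2<z}\sqrt{z-\omega_n^2}\equiv z+\delta\rho_\pm(z).
\ee
The upper sign is for bosons and the lower for fermions. The integrals converge absolutely, since $\delta\rho_\pm={\cal O}(z^{1/4})$ at large $z$.

The determinant in $F$ is a polynomial in $s$. Consider a $d\times d$ sector in which $A$ has at most $r$ negative eigenvalues. In appendix B we prove, for generic parameters, that
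\be
\label{split}
F(s,z)=\sum_{i=1}^r\log\left(1-\frac{s}{\sigma_i(z)}\right)+\widehat F(s,z).
\ee
The \emph{mixing zeros} $\sigma_i(z)$ lie in $(v^2,\infty]$ and are non-decreasing in $z$. For $0\le s\le v^2$ and $k=2,3$ the remainder obeys
\be
\label{rest}
\left|\partial_s^k\widehat F\right|\le\frac{(k-1)!\,S_k}{[\mu(s)+z]^k},\qquad S_k=\Tr Y_+^k+(d-r)\,y_-^k .
\ee
Here $Y_+$ is the positive part of $Y$ and $y_-$ is the norm of its negative part. The right-hand side of (\ref{rest}) does not involve the size of $A$. The bounds deduced below extend to non-generic parameters by continuity.

\vspace{.2cm}
$\bullet$ \emph{Mixing zeros}

Consider one term $f=\log(1-s/\sigma)$ of (\ref{split}) for one complex field, $n=2$. The variable $x(z)=s_c/(\sigma-s_c)$ is non-negative and non-increasing in $z$. We have
\be
s_c^2f''(s_c)=-x^2,\qquad s_c^2\langle f''\rangle=-2[x-\log(1+x)],\qquad -s_c^2f''(v^2)\ge x^2 ,
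\ee
where the last relation uses $s_c\le v^2$. Inserting these in (\ref{cond}) and (\ref{spec}) gives
\be
\label{mix1}
\LL_{\rm mix}\ge\frac{1}{8\pi^2s_c^2}\int_0^\infty dz\left[\rho_+G(x)-\eps\,\delta\rho_+x^2\right],
\ee
with $G(x)=x^2-2x+2\log(1+x)$.

The function $G$ is increasing, since $dG/dx=2x^2/(1+x)$. For $0<\eta<1$ the maximum of $\eta x^2-G(x)$ is at $x=\eta/(1-\eta)$, and equals
\be
\Omega(\eta)=\frac{1}{1-\eta}-(1-\eta)+2\log(1-\eta)=\sum_{k\ge3}\left(1-\frac2k\right)\eta^k .
\ee
This is why large couplings do not help: for $x$ beyond a value of order $\eps$, the integrand of (\ref{mix1}) is positive.

We now measure $z$ in units of $T^2$ and write $z=p^2$. For $p<4$ only the static mode contributes, so $\rho_+=4p$ and $\delta\rho_+/\rho_+=t\equiv1-p/4$. This part of the integral is at least
\be
-512\int_0^1(1-t)^2\,\Omega(\eps t)\,dt=-\sum_{k\ge3}\frac{1024\,(k-2)\,\eps^k}{k(k+1)(k+2)(k+3)}\ge-\frac{128}{45}\frac{\eps^3}{1-\eps},
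\ee
because the coefficients decrease with $k$.

For $p>4$ the function $\delta\rho_+$ oscillates. With $z_1=4\pi^2$, appendix C shows that for all $z\ge16$
\be
\label{cum}
\int_{16}^z\delta\rho_+\,dz'\le3\,(z-z_1)_+,\qquad \int_{16}^z\rho_+\,dz'\ge0.45\,(z^2-z_1^2)_+ .
\ee
Both $x^2$ and $G(x)$ are non-increasing in $z$, and so are positive superpositions of step functions. Hence the rest of the integral is at least
\be
\int_{z_1}^\infty\left[0.9zG(x)-3\eps x^2\right]dz\ge-\int_{z_1}^\infty0.9z\,\Omega\!\left(\frac{3\eps}{0.9z}\right)dz\ge-0.282\,\frac{\eps^3}{1-\eps}.
\ee
In the last step we used $\Omega(\eta)\le\eta^3/[3(1-3\eta/2)]$. Since $(128/45+0.282)/(8\pi^2)<1/25$, we obtain
\be
\label{mix}
\LL_{\rm mix}\ge-\frac{\eps^3}{25(1-\eps)}\,\tau^4 .
\ee

Eq.~(\ref{mix}) is the central step. It contains no mass and no coupling. It is also cubic in $\eps$, while the tree-level contribution $\eps\lambda$ is linear. Its constant is optimal within a factor of two. Indeed, take the field of (\ref{example}) with $m=T=v_c=v$ and small $\eps$. Then $8\pi^2\LL\simeq-2.35\,\eps\alpha^2+1.06\,\alpha^3$, whose minimum gives $\LL\simeq-\eps^3/46$.

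Let $N$ be the total number of mixing zeros, including colour. In general there are 9 for up-type squarks, 9 for down-type squarks and 3 for charged sleptons. The 3 zeros of the sneutrino determinant have the same properties, so $N=24$. If the left-right mixing has rank one in each charge sector, as when it is confined to the third generation, then $N=10$.

\vspace{.2cm}
$\bullet$ \emph{The remainder}

The contribution of $\widehat F$ to $\LL$ is $n/(16\pi^2)$ times
\be
\int_0^\infty dz\left[\eps\,\delta\rho_+\widehat F''(s_c)-\eps z\int_{s_c}^{v^2}\widehat F'''ds-\rho_+\int_0^{s_c}u^2\widehat F'''ds\right].
\ee
Define
\be
I(\mu)=\int_0^\infty\frac{|\delta\rho_+|\,dz}{(z+\mu)^2},\qquad j_\pm(\mu)=2\mu\int_0^\infty\frac{\rho_\pm\,dz}{(z+\mu)^3}.
\ee
Both $I$ and $j_+$ are decreasing functions of $\mu/T^2$. We use (\ref{rest}) together with $S_3\le yS_2$, which holds in every sector. With $b=ys_c/\mu_0$, this gives
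\be
\label{rem}
\LL_{\rm rem}\ge-\frac{nS_2}{16\pi^2}\left[\eps I(\mu(s_c))+\eps\log\frac{\mu(v^2)}{\mu(s_c)}+j_+(\mu_0)\frac{b}{3+2b}\right].
\ee
The last term follows from Jensen's inequality, $\int_0^1bu^2du/(1+bu)\le b/(3+2b)$.

\section{Two-loop corrections}

The leading two-loop correction to a barrier generated by gauge bosons comes from the static $SU(2)$ modes \cite{ae,egl}. Up to terms linear in $s$, it is
\be
\label{two}
V_2=-KT^2\varphi^2\log\frac{\varphi}{T},\qquad K=\frac{51g^4}{512\pi^2}<0.00185 .
\ee
It contributes $-KT^2/s$ to $\Lambda$, and therefore $-(1+\eps)K\tau^2$ to $\LL$. We give results with and without this term.

Our bounds also allow a screening mass $\Pi\ge0$ in the thermal integrals of the sfermions, provided it is common to a charge sector, as the QCD one is. This replaces $\delta\rho_+(z)$ by $\delta\rho_+(z-\Pi)$ for $z>\Pi$, and by zero below. After a shift of $z$, the integral in (\ref{mix1}) has its old form plus a non-negative term. In (\ref{rem}), $I$ and the thermal part of $j_+/\mu$ are evaluated at $\mu+\Pi$, where they are smaller.

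We do not include the other two-loop squark diagrams. Their large effect in \cite{esp,dce} was found in the high-temperature expansion for light stops, whereas (\ref{hyp}) gives $M^2\ge3T_c^2$ at all field values of interest. We expect them to matter less here, but we have not bounded them for general mixing.

\section{Results}

Appendix D shows that under (\ref{hyp}) the origin is not the lowest minimum for $T\le v/5$. We may therefore take
\be
1\le\nu\le\theta\le25,\qquad \tfrac15\le\tau\le1 .
\ee
The static transverse gauge modes give $V=-ET\varphi^3$, with $E=(2y_W^{3/2}+y_Z^{3/2})/(6\pi)<0.00641$. Their contribution to $\LL$ is $-\frac12(1+3\eps)E\tau$. The remaining sectors are collected in table 1.

\begin{table}[ht]
\centering
\small
\begin{tabular}{lrrl}
\hline
Sector & $a_j$ & $d_j$ & $L_j$\\
\hline
top & 0.03124 & $-0.00043$ & $0.01538\log\nu$\\
squarks ($\widehat F$) & 0.01991 & 0.00137 & $-0.0158\log\frac{3+0.45\nu}{3.45}$\\
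charged sleptons ($\widehat F$) & 0.00177 & 0.00017 & $-0.0001\log\nu$\\
charginos, neutralinos & 0.00832 & $2.3\times10^{-5}\,\theta$ & 0\\
$W,Z$, non-static & $-0.00477$ & $0.1\times10^{-5}\,\theta$ & $-0.0008\log\theta$\\
longitudinal, static & 0.00203 & $6.6\times10^{-5}\,\theta$ & 0\\
\hline
sum & 0.05850 & $0.00111+9\times10^{-5}\,\theta$ & \\
\hline
\end{tabular}
\caption{\footnotesize Bounds $\LL_j\ge\eps(L_j-a_j)-d_j$, valid for $\tau\le1\le\nu$ and $\eps\le1/3$. They are derived in appendix D and rounded so as to weaken the bound.}
\end{table}

We now set $\eps=1/7$. For $1\le\theta\le25$ convexity gives $\theta\le1+7.46\log\theta$. The terms that depend on $\theta$ are then at least $-9\times10^{-5}-0.0008\log\theta$. Writing $\log\theta=\log\nu-2\log\tau$, the whole dependence on $\nu$ becomes
\be
\frac17\left[0.00968\log\nu-0.0158\log\frac{3+0.45\nu}{3.45}\right].
\ee
This is concave in $\log\nu$, vanishes at $\nu=1$ and is positive at $\nu=25$, so it can be dropped. The constant terms add up to $(\lambda-0.0585)/7-0.0012>0.00888$. Including (\ref{mix}) and (\ref{two}), we arrive at
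\be
\label{final}
\LL\ \ge\ 0.00888+0.0016\log\tau-0.00458\,\tau-\frac87K\tau^2-\frac{N}{7350}\,\tau^4 .
\ee

The right-hand side is concave in $\tau$ and exceeds $0.005$ at $\tau=1/5$. It is therefore positive for all $\tau$ up to any value at which it is positive. Table 2 gives three such cases.

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\hline
Left-right mixing & Potential & $v_c/T_c$ & $\LL$\\
\hline
arbitrary ($N=24$) & one loop & $\ge1$ & $>0.0010$\\
third generation ($N=10$) & one loop $+\,V_2$ & $\ge1$ & $>0.0008$\\
arbitrary ($N=24$) & one loop $+\,V_2$ & $\ge1.1$ & $>0.0005$\\
\hline
\end{tabular}
\caption{\footnotesize Lower bounds on $\LL$ when $m_{\tilde q}^2\ge m_t^2+3v_c^2$.}
\end{table}

In each case $\LL>0$, which contradicts (\ref{cond}). This proves (\ref{main}). The bound is $m_{\tilde q}<240$, $280$ and $323$ GeV for $v_c=100$, $130$ and $160$ GeV, and it reaches 457 GeV at $v_c=v$. The first case stays positive for any $m_h\ge122$ GeV, which leaves room for the difference between the pole mass and the curvature of the potential.

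These masses can be compared with direct searches. Stops and sbottoms that are nearly degenerate with the neutralino, one of the hardest spectra to detect, are excluded up to about 550 GeV \cite{atlas}. Stops that decay to two light quarks through an $R$-parity violating coupling are excluded between 80 and 520 GeV \cite{cms}. Such limits assume particular decay modes. Wherever the searches exclude squarks below 457 GeV, no choice of the remaining soft terms gives a strong transition of the kind considered here.

\section{Conclusion}

We have shown that a strong electroweak transition in the MSSM requires a light squark for arbitrary soft masses, trilinear matrices and phases. The dependence on the size of the trilinear couplings is carried by a few real zeros of the mass determinants. These zeros can lower the effective quartic coupling by any amount. However, they lower it most at large field values, and a stable broken minimum then limits their effect through (\ref{mix}). That bound does not rely on supersymmetry. It applies to any scalars with a mass matrix of the form (\ref{pencil}) that is positive for $|\varphi|\le v$.

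The proof concerns the fixed-order potential of sections 4 and 5, at large $m_A$ and with charged sleptons and charginos above 80 GeV. It does not cover two-loop squark diagrams, resummed logarithms of very heavy masses, or histories in which the vev exceeds its present value or a sfermion condenses. Within these limits the window of \cite{dce} cannot be reopened with squarks above 457 GeV.

\appendix
\numberwithin{equation}{section}

\section{Field-dependent Masses}

\begin{itemize}

\item Gauge bosons and top.

We have $M^2=y_is$, with $n_W=6$, $n_Z=3$ and $n_t=-12$. The couplings are $g^2=4y_W$ and $g'^2=4(y_Z-y_W)$. The Debye masses obey $\Pi_W\ge\frac{11}{6}g^2T^2$ and $\Pi_B\ge\frac{11}{6}g'^2T^2$.

\item Squarks ($n=6$) and charged sleptons ($n=2$).

Each charge sector is a $6\times6$ matrix, and $r\le3$ is the rank of its left-right block. We use $r=3$ in general and $r=1$ for rank-one mixing. The eigenvalues of $Y$ are $m_f^2/v^2+cD_{L,R}$, where $c=|\cos2\beta|$ and
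\be
(D_L,D_R)=(-0.0483,-0.0204),\quad(0.0585,\,0.0102),\quad(0.0381,\,0.0306)
\ee
for up-type squarks, down-type squarks and sleptons respectively.

For up-type squarks, neglecting terms below $10^{-8}$,
\be
S_2\le(0.45-0.0483c)^2+(0.45-0.0204c)^2+5(0.0483c)^2\le0.405 .
\ee
For down-type squarks $S_2\le3(0.0589^2+0.0106^2)$. The two sectors together have $nS_2/(16\pi^2)\le0.0158$, and we use $y=y_t$ in both.

For sleptons $y=0.0382$ and $S_2\le3(0.0382^2+0.0307^2)$, so that $nS_2/(16\pi^2)\le9.13\times10^{-5}$.

\item Sneutrinos ($n=2$).

Here $A=0$ and $Y=-cy_Z/2$. The three zeros are $\sigma_i=v^2+2(m_{\tilde\nu_i}^2+z)/(cy_Z)$, and $\widehat F$ does not depend on $s$.

\item Charginos ($n=-4$) and neutralinos ($n=-2$).

The mass matrix is ${\cal M}={\cal M}_0+\varphi{\cal M}_1$, where ${\cal M}_1$ has rank two, and $M^2={\cal M}^\dagger{\cal M}$. The determinant has at most two zeros in $s$.

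For charginos $Y$ has eigenvalues $2y_W\sin^2\beta$ and $2y_W\cos^2\beta$. We can take $y=2y_W$, $S_2=4y_W^2$ and $|n|S_2/(16\pi^2)=0.001156$. For neutralinos $y=y_Z$, $S_2=2y_Z^2$ and $|n|S_2/(16\pi^2)=0.000479$.

\end{itemize}

\section{Zeros of the Mass Determinant}

Fix $z>0$ and let $Q(\varphi)=M^2(\varphi)+z$. The zeros of $\det Q$ come in pairs $\pm\varphi_j$. With $s_j=\varphi_j^2$,
\be
\partial_s^kF=-(k-1)!\sum_j(s_j-s)^{-k}.
\ee

We may assume that the zeros are simple. The discriminant is a polynomial in $z$ and in the entries of $M_0^2$ and $Y$. It does not vanish identically, as one sees by taking these two matrices large and diagonal. An arbitrarily small positive block-diagonal perturbation therefore makes the zeros simple for all but finitely many $z$.

A real positive zero $s_j$ lies above $v^2$. At such a zero, one of the ordered eigenvalues $e_1(s)\le\dots\le e_d(s)$ of $M^2$ crosses $-z$, either downward or upward. We define
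\be
\sigma_i(z)=\inf\{s\ge v^2:\ e_i(s)\le-z\}.
\ee
This is the first crossing of $e_i$, and it is non-decreasing in $z$. The $\sigma_i$ with $i\le r$ are the mixing zeros. We must bound all the others. Sorting real zeros by the direction of crossing is the idea of the sign characteristic in the theory of Hermitian matrix polynomials \cite{glr}. The argument below is self-contained.

\vspace{.2cm}
\emph{(a) Zeros off the positive axis, and upward zeros.}
Let ${\cal S}$ consist of the zeros $\varphi_j$ in the upper half-plane, together with both square roots $\pm\sqrt{s_j}$ of each upward zero. For $j\in{\cal S}$ choose $\xi_j\ne0$ with $Q(\varphi_j)\xi_j=0$. Let $X$ be the matrix with columns $\xi_j$, and put $\Phi={\rm diag}(\varphi_j)$ and $\widehat Y=X^\dagger YX$.

The polynomial $\xi_j^\dagger Q(\varphi)\xi_l$ has degree at most two, and its coefficient of $\varphi^2$ is $\widehat Y_{jl}$. It vanishes at $\varphi_l$ and at $\varphi_j^*$. These points are distinct unless $j=l$ and $\varphi_j$ is real. When they are distinct, the polynomial equals $\widehat Y_{jl}(\varphi-\varphi_j^*)(\varphi-\varphi_l)$.

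In the remaining case there is an extra term $q_j(\varphi-\varphi_j)$, where $q_j$ is a positive multiple of the slope of the crossing eigenvalue. For an upward zero, $q_j$ has the sign of $\varphi_j$. Since $|\varphi_j|>v$, the extra term is negative for $|\varphi|\le v$. On this real interval we thus have
\be
\label{key}
[\mu(s)+z]\,X^\dagger X\le X^\dagger Q(\varphi)X\le(\varphi-\Phi)^\dagger\,\widehat Y\,(\varphi-\Phi).
\ee

The columns of $X$ are independent. If $Xw=0$, then applying (\ref{key}) to $(\varphi-\Phi)^{-1}w$ gives $\sum_jw_j\xi_j/(\varphi-\varphi_j)=0$ on the whole interval. The poles are distinct, so $w=0$.

We can therefore change basis so that $X^\dagger X=1$. This replaces $\Phi$ by a similar matrix and makes $\widehat Y$ a compression of $Y$. With $B_\pm=(\pm\varphi-\Phi)^{-1}$, eq.~(\ref{key}) reads
\be
[\mu(s)+z]\,B_\pm^\dagger B_\pm\le\widehat Y .
\ee
In particular $\widehat Y$ is positive, and interlacing gives $\Tr\widehat Y^k\le\Tr Y_+^k$. The eigenvalues of $B_+B_-$ are $1/(s_j-s)$. Weyl's majorant theorem and H\"older's inequality for Schatten norms \cite{bhatia} now give
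\be
\label{schatten}
\sum_{j\in{\cal S}}|s_j-s|^{-k}\le\|B_+B_-\|_k^k\le\|B_+\|_{2k}^k\|B_-\|_{2k}^k\le\frac{\Tr Y_+^k}{[\mu(s)+z]^k}.
\ee

\vspace{.2cm}
\emph{(b) Downward zeros that are not first crossings.}
Each of these follows its own upward crossing of the same eigenvalue, and lies farther from $s$. The sum (\ref{schatten}) contains every upward zero twice. The second copies therefore account for these zeros.

\vspace{.2cm}
\emph{(c) First crossings with $i>r$.}
Since $A$ has at most $r$ negative eigenvalues, $e_i(s')$ is at least the lowest eigenvalue of $M_0^2+s'Y$. Also $M_0^2+sY=\frac12[M^2(\varphi)+M^2(-\varphi)]\ge\mu(s)$. Hence $e_i(s')\ge\mu(s)-y_-(s'-s)$ for $s'>s$, and
\be
\sigma_i-s\ge[\mu(s)+z]/y_- .
\ee
There are at most $d-r$ such zeros. Together with (\ref{schatten}), this proves (\ref{rest}).

\vspace{.2cm}
For fermions $M^2\ge0$ at all real $\varphi$. There are then no real positive zeros, and (\ref{rest}) holds for $F$ itself, with any non-negative lower bound $\mu(s)$ on $M^2$. We need one more estimate in this case. For a unit vector $\xi_j$ and real $\varphi$ we have $z\le\xi_j^\dagger Q(\varphi)\xi_j\le y|\varphi-\varphi_j|^2$, and so $({\rm Im}\,\varphi_j)^2\ge z/y$. It follows that
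\be
\label{ferm}
|s-s_j|^2=|\varphi-\varphi_j|^2|\varphi+\varphi_j|^2\ge z(z+ys)/y^2 .
\ee

\section{Thermal Integrals}

In this appendix $T=1$ and $z=p^2$. Poisson summation gives
\be
\delta\rho_\pm=4p\sum_{k\ge1}(\pm1)^k\frac{J_1(kp)}{k},\qquad R(p)\equiv\int_0^{z}\delta\rho_+\,dz'=8p^2\sum_{k\ge1}\frac{J_2(kp)}{k^2}.
\ee
The Bessel functions obey $J_n^2(x)\le2/(\pi\sqrt{x^2-n^2})$ for $x>n\geq1$ \cite{watson}. Therefore
\be
\label{env}
|\delta\rho_\pm|\le8.4\,p^{1/2},\qquad |R|\le8.8\,p^{3/2}\qquad(p\ge2\pi).
\ee
For $p\le4\pi$ we have the explicit forms
\be
\delta\rho_+=4p+8(p^2-z_1)_+^{1/2}-p^2,\qquad R=\frac83\left[p^3+2(p^2-z_1)_+^{3/2}\right]-\frac{p^4}{2}.
\ee
Here $\delta\rho_+$ changes sign at $p=4$, $6.66$ and $10.36$, and it is concave on $[2\pi,4\pi]$. We need the following values:
\be
\label{Rtab}
\begin{array}{c|cccccc}
p&4&2\pi&6.66&8&10.36&4\pi\\ \hline
R&42.7&-117.8&-138.5&-35.0&186.1&-302.4
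\end{array}
\ee

\vspace{.2cm}
\emph{Proof of (\ref{cum}).}
The first inequality is immediate for $p\le2\pi$, where $\delta\rho_+\le0$. For larger $p$ it says that $h(p)=R-128/3-3(p^2-z_1)\le0$. On $[2\pi,4\pi]$ the maximum of $h$ is either at $2\pi$ or at the larger solution of $\delta\rho_+=3$, which is $p=9.86$. The values there are $-160$ and $-45$. For $p\ge4\pi$, eq.~(\ref{env}) bounds $h$ by a decreasing function that is below $-5$ at $4\pi$.

The second inequality is trivial for $p\le2\pi$. For larger $p$ it follows from $0.05p^4+R+530\ge0$. This holds because $8.8p^{3/2}$ is below $530$ for $p\le15$, and below $0.05p^4$ for $p\ge8$.

\vspace{.2cm}
\emph{Bounds on $I$.}
The explicit form for $p\le2\pi$ and (\ref{env}) give $|\delta\rho_+|\le4p$ everywhere. Hence $I(\mu)\le2\pi/\sqrt\mu$.

At $\mu=3.45$ we need a better estimate. For $p\le2\pi$ and $t=p/\sqrt\mu$,
\be
\int_0^{z}\frac{\delta\rho_+\,dz'}{(z'+\mu)^2}=\frac{4}{\sqrt\mu}\left[\arctan t-\frac{t}{1+t^2}\right]-\log(1+t^2)+\frac{t^2}{1+t^2}.
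\ee
This equals $0.717$ at $p=4$ and $0.577$ at $p=2\pi$, so this range contributes at most $0.858$ to $I$. On each of the four intervals of (\ref{Rtab}) between $2\pi$ and $4\pi$, we divide $|\Delta R|$ by the value of $(z+\mu)^2$ at the left end. The four terms add up to less than $0.146$. By (\ref{env}), the range $p>4\pi$ contributes at most $11.2\,(4\pi)^{-3/2}<0.252$. Thus
\be
I(3.45)<1.26 .
\ee

\vspace{.2cm}
\emph{A fermionic integral.}
We have $\rho_-=0$ for $z<\pi^2$. For $z=\pi^2+q^2$ with $0\le q\le8$, the function $\delta\rho_-=8q-q^2-\pi^2$ has modulus at most $\pi^2$. Using (\ref{env}) for larger $z$,
\be
\label{IF}
\int_{\pi^2}^\infty\frac{|\delta\rho_-|}{z^2}\,dz\le0.867+0.445=1.312 .
\ee

\vspace{.2cm}
\emph{Unmixed fields.}
A field with $M^2=ys$ contributes $\frac{ny^2}{16\pi^2}[\ell_\pm(ys)-\log(yv^2)]$ to $\Lambda$, where
\be
\ell_\pm(\mu)=\log\mu\mp4\int_0^\infty\frac{dp}{\omega}\,f_\pm(\omega),\qquad f_\pm=\frac{1}{e^\omega\mp1},\quad \omega^2=p^2+\mu .
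\ee
Its logarithmic derivative is $\mu\,d\ell_\pm/d\mu=j_\pm=\pi\mu\sum_n(\mu+\omega_n^2)^{-3/2}$. We can also write
\be
j_\pm=1\pm2\int_0^\infty dp\,f_\pm(1\pm f_\pm).
\ee
So $j_+$ decreases with $\mu$, $j_-$ increases, and $\ell_--\log\mu$ decreases. The Matsubara sum gives $j_+(3)<1.9$ and $j_+\le1+\pi/\sqrt\mu$.

The function $\ell_-$ is concave, with value $\log3.1113$ and slope $7\zeta(3)/(4\pi^2)=0.2131$ at $\mu=0$. The non-static bosonic part $\ell_++2\pi/\sqrt\mu$ equals $\log49.78$ at $\mu=0$. Its slope lies between $0$ and $\zeta(3)/(4\pi^2)$.

\section{Contributions of the Different Sectors}

\begin{itemize}

\item Top.

With $c_t=12y_t^2/(16\pi^2)=0.015388$,
\be
\frac{\LL_t}{c_t}=-\eps\left[\ell_-(y_ts_c)-\log(y_ts_c)-\log\nu\right]+\int_0^1u\,j_-(y_ts)\,du .
\ee
By the monotonicity shown in appendix C, the worst case at fixed $\nu$ is $\tau=1$. There
\be
\ell_-(y_ts_c)-\log(y_ts_c)\le\log\frac{3.1113}{y_t}+0.2132\,y_t<2.030 .
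\ee
The two lowest Matsubara modes show that the integral is at least $\frac{2\pi}{3}y_t(\pi^2+y_t)^{-3/2}>0.0284$.

\item Squarks.

In (\ref{rem}) we have $\mu(s_c)\ge3.45T^2$, $\mu_0\ge3T^2$ and $b=0.15$. Hence $I<1.26$, and the last term is below $1.9\times0.15/3.3$. The prefactor is $0.0158$.

\item Charged sleptons.

Here $\mu_0\ge0.0675v^2$, $\mu(s_c)\ge0.1057T^2$ and $b\le0.566$. Hence $I<19.33$, $j_+<13.1$ and $b/(3+2b)<0.137$. The logarithm is at most $\log\nu$, and the prefactor is $9.13\times10^{-5}$.

\item Charginos and neutralinos.

We write the integrand of $\LL$ as
\be
\eps\,\delta\rho_-F''(v^2)-\rho_-\left[\eps\int_{s_c}^{v^2}F'''ds+\int_0^{s_c}u^2F'''ds\right].
\ee
In the first term, for $z<\pi^2T^2\le\pi^2v^2$, we have $|\delta\rho_-|=z$. For charginos we use (\ref{rest}) with $\mu(v^2)=(80\ {\rm GeV})^2$. With $t=\pi^2v^2/\mu(v^2)=93.3$, this range contributes at most $\eps S_2$ times $\log(1+t)-t/(1+t)<3.558$. For neutralinos we use (\ref{ferm}), and the factor is $\log(1+\pi^2/y_Z)<4.288$. Adding (\ref{IF}) for larger $z$ gives
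\be
a_j\le0.001156\times4.870+0.000479\times5.600<0.00832 .
\ee

For the second term we use (\ref{rest}) with $\mu=0$. When $\eps\le1/3$ the bracket is at most $2yS_2v^2/(3z^3)$ in modulus. Since $\int\rho_-dz/z^3=0.1066/T^2$, the two sectors give $d_j\le2.3\times10^{-5}\theta$.

\item Non-static gauge modes.

With $c_i=n_iy_i^2/(16\pi^2)$ we have $c_W=0.0004335$ and $c_Z=0.0003589$. Then
\be
\LL\ge\sum_{i=W,Z}c_i\left[\eps\log\frac{49.78}{y_i\theta}-\frac{\zeta(3)}{12\pi^2}\,y_i\theta\right].
\ee

\item Static longitudinal modes.

Each of the two $W$ modes and the neutral sector contributes $\frac{1}{16\pi^2}\int4T\sqrt z\,F''dz$ to $\Lambda$. Here $F=\log(1+sq)$, with
\be
q_W=\frac{y_W}{z+\Pi_W},\qquad q_Z=q_W+\frac{y_Z-y_W}{z+\Pi_B}.
\ee
We have $|F''|\le q^2$ and $|F'''|\le2q^3$. The integrals of $(z+\Pi)^{-2}$ and $(z+\Pi)^{-3}$ with weight $4T\sqrt z$ are $2\pi T/\Pi^{1/2}$ and $\pi T/(2\Pi^{3/2})$. Using Minkowski's inequality for $q_Z$,
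\be
16\pi^2\LL\ge-\eps\,(2\times0.0811+0.157)-\tfrac23\,(2\times0.00277+0.0101)\,\theta .
\ee

\end{itemize}

It remains to exclude $T_c\le v/5$. At $T=0$ the top and the mixing zeros contribute negatively to $\Lambda'$. By (\ref{rest}), the sfermion remainders and the gauge bosons contribute at most $0.0158+0.0001+0.0008$ to $s\Lambda'$. By (\ref{ferm}), charginos and neutralinos contribute at most $\sum8|n|y^2/(16\pi^2)<0.0112$. Thus $s\Lambda'\le0.028$. The identities of section 2, with $s_c$ replaced by $v^2$, then give
\be
V(0)-V(v^2)=\frac{v^4}{4}\langle\Lambda\rangle\ge\frac{v^4}{4}(\lambda-0.014)>0.027\,v^4\qquad(T=0).
\ee

The thermal free energy of a bosonic degree of freedom lies between $-\pi^2T^4/90$ and $0$. For a fermion the range is smaller by $7/8$. There are 99 bosonic and 28 fermionic degrees of freedom in (\ref{pot}). They can reduce $V(0)-V(v^2)$ by at most $13.6\,T^4$, which is below $0.022\,v^4$ for $T\le v/5$.

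The Debye term $-\frac{T}{12\pi}\Tr[(M^2+\Pi)^{3/2}-M^3]$ decreases with $\varphi$, because the square root is operator monotone. The term (\ref{two}) is negative at $\varphi=v$. Hence $V(v^2)<V(0)$ for all $T\le v/5$, and $T_c$ lies above this range.

\end{document}
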